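# Ambiguous Descriptions Through Random Keys

Claude

*Autonomous unpublished manuscript*

## Introduction

Counting the objects of a given size and drawing one of them at random are closely connected tasks, whose complexity theory goes back to Valiant (1979) and to Jerrum, Valiant and Vazirani (1986). Both are often easier for descriptions of objects, such as derivation trees, than for the objects themselves, such as words.

The central theorem of the thesis of Santini (1999), published in Bertoni, Goldwurm and Santini (2000), transfers algorithms from descriptions to objects. If each object has polynomially many descriptions and their number is efficiently computable, then a uniform generator of descriptions gives an exactly uniform generator of objects. If the descriptions of each size can also be counted, then the objects can be counted approximately.

This note gives a short proof of that theorem and of its principal application, with all their stated complexity bounds. The other applications in the thesis, and its independent results on ranking and arithmetic circuits, are not treated.

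**Ambiguous descriptions.** The underlying idea is the Karp–Luby technique (Karp, Luby and Madras, 1989; see also Jerrum et al., 1986): keep an object having $d$ descriptions with probability $1/d$. The textbook analysis assumes a generator that never fails, together with either a coin of bias $1/d$ or a recognizable canonical description. The theorem grants none of these. Its coins are fair, its time bounds hold in the worst case, and its given generator fails with an unknown probability.

The thesis therefore uses two algorithms. Its generator simulates the biased coin through the least common multiple of all possible values of $d$, whose length is bounded by the prime number theorem. Its counter averages over a random number of successful calls, and is analysed by applying Hoeffding's inequality to each value of that number and summing.

We use one algorithm, based on a familiar fact about records (Rényi, 1962): among distinct random keys, the first is the least of the first $d$ with probability $1/d$, *for every $d$ at once*. Thus a round can be declared usable before the sampled object is examined, and every usable round produces every object with the same known probability. Generation consists in taking the first object produced, and counting consists in tallying the objects produced.

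**Context-free languages.** The principal application is generation in $O(n^2\log n)$ time for finitely ambiguous context-free languages (see also Bertoni, Goldwurm and Santini, 2001). The thesis develops a weighted Earley parser for this purpose. We show that the defining recurrence for derivation trees is already fast enough when its zero terms are skipped, as Kasami and Torii (1969) and Manacher (1978) did for unambiguous grammars.

Approximation schemes for arbitrary context-free languages have since been found by Meel and de Colnet (2026) and simplified by Vatsa and Eiers (2026). They do not replace the results proved here: they concern grammars and circuits rather than arbitrary descriptions, their generators are only almost uniform, and their running times are higher.

**Structure of the note.** Section 1 fixes the definitions. Section 2 contains the whole proof of the main theorem, and Section 3 treats context-free languages. Section 4 compares the old and new arguments. Two refinements, needed only for precise running times, are proved in the appendix.

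## 1. Preliminary Notions

We work with the model and the definitions of the thesis, which we now recall.

### 1.1 The model of computation

Algorithms run on a random access machine with addition, subtraction, multiplication, integer division and a source of fair bits. Costs are logarithmic: each instruction, multiplication and division included, costs the total bit length of its operands and addresses. Space is the total bit length of the registers used. All bounds hold in the worst case, and logarithms are in base 2.

### 1.2 Combinatorial structures

A *combinatorial structure* is a set $\mathbf S$ with a size function $|\cdot|$ such that each $\mathbf S_n=\{s:|s|=n\}$ is finite. Sizes are polynomially related to the lengths of binary encodings. The *census function* is $C_{\mathbf S}(n)=\#\mathbf S_n$.

**Definition 1.** Consider an algorithm which, for every $n>0$ with $C_{\mathbf S}(n)>0$, returns the failure symbol $\bot$ with probability less than $1/4$. It is called:

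- a *uniform random generator* (u.r.g.) if, given that it does not fail, its output is uniform on $\mathbf S_n$;
- a *randomized approximation scheme* (r.a.s.) if it also receives $\varepsilon\in(0,1)$ and, given that it does not fail, its output is within $\varepsilon C_{\mathbf S}(n)$ of $C_{\mathbf S}(n)$ with probability greater than $3/4$;
- a *randomized exact counter* (r.e.c.) if, given that it does not fail, its output equals $C_{\mathbf S}(n)$ with probability greater than $3/4$.

A r.a.s. is *fully polynomial* if its time is polynomial in $n$ and $1/\varepsilon$.

**Definition 2.** A *description* of $\mathbf S$ is a structure $\mathbf T$ with a size-preserving surjection $f:\mathbf T\to\mathbf S$. Its *ambiguity* is $d(s)=\#f^{-1}(s)$. The description is *polynomial* if $f$ and $d$ are computable in polynomial time and $d(s)$ is bounded by a polynomial in $|s|$.

## 2. Ambiguous Descriptions

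The following statement joins the two theorems of Section 3.2 of the thesis.

**Theorem 3.** *Let $\mathbf T$ be a polynomial description of $\mathbf S$, and let $\mathbf T$ have a polynomial time u.r.g. $\mathsf B$.*

1. *$\mathbf S$ has a polynomial time u.r.g.*
2. *If $C_{\mathbf T}(n)$ is computable in time polynomial in $n$, then $C_{\mathbf S}$ has a fully polynomial r.a.s.*
3. *If in addition $C_{\mathbf T}$ is polynomially bounded, then $\mathbf S$ has a polynomial time r.e.c.*

Fix $n$ with $C_{\mathbf S}(n)>0$, and drop it from the notation for census functions. Let $\Delta\ge1$ be the value at $n$ of an integer polynomial bounding $d$. Then
$$\mu=C_{\mathbf S}/C_{\mathbf T}\quad\text{satisfies}\quad 1/\Delta\le\mu\le1 .$$
All three parts will follow from one lemma about Algorithm 1, in which $\square$ is a blank symbol.

**Algorithm 1.** Sample$(N)$.

```
b ← ⌈2 log Δ⌉,  Λ ← empty list
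repeat 24N times
    t ← B(n)
    draw keys r_1, …, r_Δ independently and uniformly from {1, …, 2^b}
    if t ≠ ⊥ and the keys are distinct then
        s ← f(t)
        if r_1 is the least of the first d(s) keys
            then append s to Λ
            else append □ to Λ
output the first N entries of Λ, or ⊥ if there are fewer
```

**Lemma 4.** *Sample$(N)$ fails with probability less than $1/8$. Given that it does not fail, its $N$ entries are independent, and each equals any prescribed $s\in\mathbf S_n$ with probability exactly $1/C_{\mathbf T}$.*

*Proof.* Call a round *valid* if $t\ne\bot$ and the keys are distinct. Two keys coincide with probability at most $\binom\Delta2 2^{-b}<1/2$, so a round is valid with probability greater than $3/8$. If the rounds went on forever, the expected wait for $N$ valid ones would be less than $3N$. By Markov's inequality, the wait exceeds $24N$ with probability less than $1/8$.

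Now condition on the set of valid rounds, which determines whether the algorithm fails. The rounds remain independent. In a valid round, $t$ is uniform on $\mathbf T_n$ and independent of the keys, and all relative orders of the keys are equally likely. Hence the round appends $s$ with probability
$$\frac{d(s)}{C_{\mathbf T}}\cdot\frac1{d(s)}=\frac1{C_{\mathbf T}}.\qquad\blacksquare$$

*Proof of Theorem 3.* In each part we call Sample once and fail if it fails. The call takes time polynomial in $n$ and $N$.

(1) Take $N=3\Delta$ and output the first non-blank entry, or $\bot$ if there is none. The law of the list is invariant under permutations of $\mathbf S_n$, so all objects are equally likely. The probability of failure is less than $1/8+(1-\mu)^{3\Delta}\le1/8+e^{-3}<1/4$.

(2) Take $N=\lceil5\Delta/\varepsilon^2\rceil$ and output $XC_{\mathbf T}/N$, where $X$ is the number of non-blank entries. Given that Sample does not fail, $X$ is binomial with parameters $N$ and $\mu$. By Chebyshev's inequality, the relative error exceeds $\varepsilon$ with probability
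$$\Pr\{|X-N\mu|>\varepsilon N\mu\}\le\frac1{\varepsilon^2N\mu}\le\frac15 .$$

(3) As in the thesis, use (2) with $\varepsilon=1/(3C_{\mathbf T})$ and round to the nearest integer. This succeeds because $\varepsilon C_{\mathbf S}\le1/3$. $\blacksquare$

The thesis also gives explicit bounds on time and random bits. Proposition 8 in the appendix recovers those for counting and improves those for generation.

## 3. Application to Context-Free Languages

Fix a grammar $G=\langle V,\Sigma,S,P\rangle$ generating a language $L$. As in the thesis, $G$ is in Chomsky normal form and has no useless variables. The derivation trees with root $S$ describe $L$ through their yield, and $d(x)$ is the number of such trees with yield $x$. The grammar is *finitely* or *polynomially ambiguous* if $d(x)$ is bounded by a constant or by a polynomial in $|x|$, respectively. To apply Theorem 3 we must generate trees and compute $d$.

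### 3.1 Generating derivation trees

Let $c_A(\ell)$ be the number of trees with root $A$ and a yield of length $\ell$. Thus $c_A(1)$ is the number of productions $A\to a$, and for $\ell\ge2$
$$c_A(\ell)=\sum_{A\to BC}\ \sum_{h=1}^{\ell-1}c_B(h)\,c_C(\ell-h).\tag{1}$$
A tree is determined by its $2\ell-1$ productions in preorder, so $c_A(\ell)\le(\#P)^{2\ell-1}$. Equation (1) gives all values with $\ell\le n$ in polynomial time. Lemma 9 in the appendix gives them in $O(n^2\log n)$ time and $O(n^2)$ space.

We obtain a tree by unranking one random integer, using the search order of Flajolet, Zimmermann and Van Cutsem (1994), as in Martínez and Molinero (2001).

**Lemma 5.** *The trees with root $S$ have a u.r.g. using $O(n^2\log n)$ time, $O(n^2)$ space and $O(n)$ random bits.*

*Proof.* We number the trees counted by $c_A(\ell)$ from $0$ to $c_A(\ell)-1$. For $\ell=1$, use any fixed order. For $\ell\ge2$, cut the range into consecutive blocks, one for each term of (1), taking the values of $h$ in the order $1,\ell-1,2,\ell-2,\dots$ without repetition. To build tree number $r$, subtract block sizes until the block containing $r$ is reached. Divide what remains by $c_C(\ell-h)$, and recursively build the left and right subtrees numbered by the quotient and the remainder.

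A node costs $O(\min\{h,\ell-h\})$ operations, which we charge equally to the leaves of its smaller subtree. On the way from a leaf to the root, the subtree containing the leaf at least doubles at each charge. Each leaf is therefore charged at most $\log n$ times. This gives $O(n\log n)$ operations on $O(n)$-bit integers, of which $O(n)$ are stored at any time.

Finally, draw an integer $r$ of $\lceil\log c_S(n)\rceil$ bits, trying once more if $r\ge c_S(n)$. Both attempts fail with probability less than $1/4$. Otherwise $r$ is uniform in the required range, and we build tree number $r$. $\blacksquare$

### 3.2 Counting the derivations of a word

Given $x=x_1\cdots x_n$ and $0\le i<j\le n$, let $w_A(i,j)$ count the trees with root $A$ and yield $x_{i+1}\cdots x_j$. Then $d(x)=w_S(0,n)$, and for $j-i\ge2$
$$w_A(i,j)=\sum_{A\to BC}\ \sum_{i<h<j}w_B(i,h)\,w_C(h,j).\tag{2}$$
Algorithm 2 evaluates the nonzero terms of (2), starting from a table of zeros.

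**Algorithm 2.** Counting derivations.

```
for j = 1, …, n
    for each production A → x_j:  w_A(j−1, j) ← 1
    for h = j−1 down to 1
        for each production A → BC with w_C(h, j) > 0
            for each i with w_B(i, h) > 0
                w_A(i, j) ← w_A(i, j) + w_B(i, h) · w_C(h, j)
```

**Lemma 6.** *Algorithm 2 computes $d(x)$ in polynomial time. If $G$ is finitely ambiguous, it takes $O(n^2\log n)$ time and $O(n^2)$ space.*

*Proof.* Both factors in the last line are final when they are used. Indeed, column $h$ is complete because $h<j$, and $w_C(h,j)$ is updated only at split points larger than $h$. So each nonzero term of (2) is added exactly once. There are $O(n^3)$ operations, on integers of $O(n)$ bits.

Suppose now that $d\le k$. Each variable $A$ occurs in a derivation $S\Rightarrow^*uAv$ with $u,v\in\Sigma^*$. Inserting distinct trees with root $A$ and the same yield into this derivation gives distinct trees for one word. Hence every entry is at most $k$, and the entries sum to at most $k\,\#V\,n^2$. *Each execution of the last line increases this sum*, so there are $O(n^2)$ executions.

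To run through the indices $i$ directly, chain together the nonzero entries for each variable when a column is completed. Store each link as the distance to the next entry. The distances in a chain sum to at most $n$, so the chain occupies $O(n)$ bits. Altogether we use $O(n^2)$ space and $O(n^2)$ operations of cost $O(\log n)$. $\blacksquare$

### 3.3 Ambiguous context-free languages

**Theorem 7.** *If $G$ is polynomially ambiguous, then $L$ has a polynomial time u.r.g. and $C_L$ has a fully polynomial r.a.s. If $C_L$ is also polynomially bounded, then $L$ has a polynomial time r.e.c.*

*If $G$ is finitely ambiguous, the u.r.g. uses $O(n^2\log n)$ time, $O(n^2)$ space and $O(n)$ random bits, and the r.a.s. uses $O(\varepsilon^{-2}n^2\log n)$ time.*

*Proof.* By Lemmas 5 and 6, Theorem 3 applies with $C_{\mathbf T}(n)=c_S(n)\le\Delta C_L(n)$. When $\Delta$ is constant, Algorithm 1 makes $O(1)$ rounds for generation and $O(\varepsilon^{-2})$ rounds for counting, and the two lemmas bound the cost of a round. $\blacksquare$

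The corresponding bound on random bits in the thesis is $O(n^2\log n)$.

## 4. Some Remarks

The following table shows what has been replaced. None of the tools in its middle column is used in this note.

| Task | Thesis | This note |
|---|---|---|
| Acceptance proportional to $1/d$ | Least common multiple, prime number theorem | Comparison of keys |
| Approximate counting | Second algorithm, Hoeffding's inequality for a sample of random size | Same algorithm, variance of a binomial |
| Counting trees | Algebraic generating functions, Comtet's recurrence | Equation (1), accelerated in Lemma 9 |
| Generating trees | Random choice at each node, recurrence for the failure probability | One random integer |
| Computing $d(x)$ | Weighted Earley parser and Earley's correctness theorem | Nonzero terms of (2) |

The new arguments also avoid two steps of Section 4.1 of the thesis that need repair as printed.

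First, its tree generator may fail at each node with a probability depending on the node, which biases the output. For $S\to AA\mid BB$, $A\to a$, $B\to b\mid c\mid e$, a choice at $B$ can fail and a choice at $A$ cannot, so $aa$ is more likely than $bb$. In Lemma 5, failure is decided before the tree is built.

Second, its time analysis asserts that finite ambiguity bounds the size of the parser's index sets $L_{B,i}$. Consider the unambiguous grammar $S\to AT\mid CB$, $T\to SE$, $C\to AC\mid a$, $A\to a$, $B\to b$, $E\to c$. After the prefix $a^i$, the item $S\to C\cdot B$ occurs with every origin $0,\dots,i-1$, so $\#L_{B,i}\ge i$. Lemma 6 bounds only the total number of updates and needs no such assertion.

## Appendix. Technicalities

Neither result below is needed for Theorem 3 or for the polynomial time statements of Theorem 7.

### A.1 Time and random bits

We return to the setting of Section 2. Let $\tau$ bound the time of a call to $\mathsf B$ followed by the evaluation of $f$ and $d$. Let $R$ bound the number of random bits used by $\mathsf B$, and let $\tau_C$ be the time needed to compute $C_{\mathbf T}$.

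**Proposition 8.** *The structure $\mathbf S$ has:*

1. *a u.r.g. using $O(\Delta\tau+\Delta\log2\Delta)$ time and $O(\Delta R+\Delta\log2\Delta)$ random bits;*
2. *a r.a.s. using $O(\tau_C+\Delta^2\varepsilon^{-2}\tau)$ time and $O(\Delta^2\varepsilon^{-2}R)$ random bits;*
3. *a r.e.c. with the bounds of (2), with $C_{\mathbf T}$ in place of $1/\varepsilon$.*

Parts (2) and (3) are the bounds of the thesis. In part (1) the thesis has $\Delta^2$ in place of $\Delta\log2\Delta$. Taking $\Delta$ constant gives its corollaries on finite ambiguity.

*Proof.* Distinctness of keys can be tested in time linear in their total length, by marking and then clearing the cells of an array indexed by the keys.

(2), (3) Use the algorithms of Theorem 3. Since $C_{\mathbf T}$ is known, replace $\Delta$ by $\min\{\Delta,C_{\mathbf T}\}$, which still bounds $d$. The generator $\mathsf B$ has at least $C_{\mathbf T}$ possible outputs, so $\log\Delta\le R$ and $\log\Delta=O(\tau)$. Each of the $O(\Delta\varepsilon^{-2})$ rounds therefore uses $O(\Delta\tau)$ time and $O(\Delta R)$ random bits. Only tallies of the list need be kept. These and the loop counter cost amortized constant time per step when stored one bit per register.

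(1) We round the acceptance probability upwards and correct the error with a single set of keys. Let $M$ be the power of two with $16\Delta\le M<32\Delta$, and put
$$g(s)=d(s)\lceil M/d(s)\rceil,\qquad\text{so that}\qquad M\le g(s)<M+\Delta .$$
Make up to $4\Delta$ attempts. In each, draw $t\leftarrow\mathsf B(n)$ and a uniform $u\in\{0,\dots,M-1\}$, and stop with candidate $s=f(t)$ if $t\ne\bot$ and $u\,d(s)<M$. If $q>3/4$ is the success probability of $\mathsf B$, an attempt yields $s$ with probability $q\,g(s)/(MC_{\mathbf T})$. Thus the law of the candidate is proportional to $g$, and there is no candidate with probability at most $(1-q\mu)^{4\Delta}\le e^{-3}<1/16$.

Now draw $2M$ keys from $\{1,\dots,32M^2\}$. They are distinct with a probability $\rho>15/16$ that does not depend on $s$. Output $s$ if they are distinct and the least of the first $g(s)$ keys lies among the first $M$. In every other case output $\bot$. The candidate is accepted with probability $\rho M/g(s)$, so the output is uniform. Since $M/g(s)>15/16$, the total failure probability is less than $3/16$. The cost is that of $O(\Delta)$ evaluations of $\mathsf B$, $f$ and $d$, and of $O(\Delta)$ operations and draws on $O(\log2\Delta)$-bit integers. $\blacksquare$

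### A.2 Counting derivation trees

We solve (1) by Newton iteration, a standard method for combinatorial systems (Pivoteau, Salvy and Soria, 2012), with each series packed into one integer by Kronecker substitution. The bound relies on the cost of multiplication fixed in Section 1.1.

**Lemma 9.** *The numbers $c_A(\ell)$, for $A\in V$ and $\ell\le n$, can be computed in $O(n^2\log n)$ time and $O(n^2)$ space.*

*Proof.* Let $z=(\#P+1)^{2n}$, and define $v\in\mathbb Z^V$ and $\Phi:\mathbb Z^V\to\mathbb Z^V$ by
$$v_A=\sum_{\ell=1}^{2n}c_A(\ell)z^\ell,\qquad \Phi_A(y)=c_A(1)z+\sum_{A\to BC}y_By_C .$$
The required numbers are smaller than $z$, so they are the base-$z$ digits of $v\bmod z^{n+1}$. By (1), $v\equiv\Phi(v)\pmod{z^{2n}}$.

We know that $v\bmod z=0$. Suppose that $y=v\bmod z^m$ is known, where $m\le n$ is a power of two. Put $e=v-y$, and let $J$ be the Jacobian matrix of $\Phi$ at $y$. Then $z^m$ divides $e$ and $z$ divides $J$. Since $\Phi$ is quadratic, $\Phi(v)\equiv\Phi(y)+Je\pmod{z^{2m}}$, and hence
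$$(I-J)e\equiv\Phi(y)-y\pmod{z^{2m}}.$$
As $z^{2m}$ divides $J^me$, we obtain
$$e\equiv(I-J^m)e\equiv(I+J)(I+J^2)(I+J^4)\cdots(I+J^{m/2})\,\bigl(\Phi(y)-y\bigr)\pmod{z^{2m}},$$
where the product is empty for $m=1$. This yields $v\bmod z^{2m}$ with $O(\log2m)$ operations on integers of $O(nm)$ bits.

Summing over $m=1,2,4,\dots$ up to $n$ gives $O(n^2\log n)$ time and $O(n^2)$ space. The digits are then extracted by recursively splitting each integer into two halves. This takes $O(\log n)$ levels of cost $O(n^2)$ each, within the same space. $\blacksquare$
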